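# Disjoint perfect matchings in highly edge-connected regular graphs: the odd case of Thomassen's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen asked whether every $r$-edge-connected $r$-regular graph of even order has $r-2$ pairwise disjoint perfect matchings. Counterexamples were known only for even $r$. We give counterexamples for every odd $r\ge7$. For $r=8$ and every $r\ge10$ we show that even $r-3$ disjoint perfect matchings need not exist. Ma, Mattiolo, Steffen and Wolf conjectured that for all $r\ge 2l\ge4$ some $2l$-edge-connected $r$-graph has no $l$ disjoint perfect matchings. We prove this whenever $r>l(l-1)$.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A *bundle* is the set of all edges joining two given vertices. We write $d(X)$ for the number of edges leaving a vertex set $X$.

An *$r$-graph* is an $r$-regular graph with $d(X)\ge r$ for every set $X$ of odd size. Every $r$-graph has even order, and every $r$-edge-connected $r$-regular graph of even order is an $r$-graph. Let $m(t,r)$ be the largest $k$ such that every $t$-edge-connected $r$-graph has $k$ pairwise disjoint perfect matchings. Put $m(r)=m(r,r)$.

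### Previous results

Thomassen [8, Problem 1] asked whether $m(r)\ge r-2$. The best upper bounds known were the following.

- Rizzi [7] proved that $m(4,r)=1$ for all $r\ge4$.
- For even $r\ge4$, we have $m(r)\le r-3$. This is due to Mattiolo and Steffen [5] for $r\equiv0\pmod 4$, and to Ma, Mattiolo, Steffen and Wolf [3] for $r\equiv2\pmod4$.
- For odd $r\ge7$, only $m(r)\le r-2$ was known [3, 6], which leaves Thomassen's question open. The bound $r-3$ was known only at edge-connectivity $r-1$ [5]. The constructions for even $r$ have 2-vertex-cuts, which cannot occur when $r$ is odd [3].
- Ma, Mattiolo, Steffen and Wolf [4] proved that $m(2l,r)\le3l-6$ for $l\ge3$ and $r\ge2l$.

In the positive direction, Chen, Folz and Shan [1] recently obtained $r-2$ disjoint perfect matchings under a density hypothesis.

The paper [4] ends with the following conjecture. Its case $l=2$ is Rizzi's theorem.

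**Conjecture** [4]. For all $l\ge2$ and $r\ge2l$, we have $m(2l,r)\le l-1$.

### New results

**Theorem 1.** For every $r\ge6$ there is an $r$-edge-connected $r$-regular graph on $30r$ vertices without $r-2$ pairwise disjoint perfect matchings. Thus $m(r)\le r-3$.

This answers Thomassen's question for all odd $r\ge7$. The answer for $r=3$ is positive by Petersen's theorem, so only $r=5$ remains. The next theorem improves the known bounds for both parities.

**Theorem 2.** If $r=8$ or $r\ge10$, then $m(r)\le r-4$.

**Theorem 3.** Let $l\ge3$.

(a) If $r\ge3l-3$, then $m(2l,r)\le\left\lfloor\dfrac{(l-1)r}{r-2l+3}\right\rfloor$.

(b) If $r>l(l-1)$, then $m(2l,r)\le l-1$.

For example, (a) gives $m(2l,r)\le 2l-3$ for $r\ge4l-5$. Part (b) proves the conjecture, for each $l$, for all but finitely many $r$. Every bound in Theorems 1–3 is witnessed by infinitely many simple graphs (Section 6).

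### Method

Our use of Petersen blocks is in the spirit of the work of Goedgebeur, Máčajová and Škoviera on snarks of oddness 4 [2]. They assemble pieces of the Petersen graph so that at least three colouring defects are forced, and parity raises three to four.

We use a similar count for the edges left unused by a family of matchings. Three blocks are placed across one edge cut, their bounds are added, and the total is halved and rounded. The result is again a block, so the gain from rounding can be iterated. This step needs no 2-vertex-cut.

Three further ingredients are adapted from [3, 4]: the count in the Petersen graph (Lemma 7), averaging over $r$ copies of a graph (Lemma 6), and the splicing operation in Section 5.

## 2. Blocks

Fix integers $2\le t\le r$ and $1\le k\le r$, and put
$$s=r-k,\qquad h=\lfloor r-t/2\rfloor .$$
Then $h\ge\lfloor r/2\rfloor$, so $2h\ge r-1$ and $3h\ge r$. Call a graph *admissible* if it is a $t$-edge-connected $r$-graph. For instance, $K_{r,r}$ is admissible.

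Let $G_1,G_2$ be disjoint $r$-regular graphs with vertices $v_1,v_2$, respectively. To *glue* them at $v_1$ and $v_2$, pair the edges at $v_1$ with the edges at $v_2$ in any way, delete $v_1$ and $v_2$, and merge each pair into one edge. We identify a merged edge with each of its two constituents.

**Lemma 4.** Gluing two admissible graphs gives an admissible graph.

*Proof.* Put $A=V(G_1)\setminus\{v_1\}$ and $B=V(G_2)\setminus\{v_2\}$. Both sets have odd size, and $d(A)=r$. Every nonempty subset $Y$ of $A$ or of $B$ has $d(Y)\ge t$, and has $d(Y)\ge r$ if $|Y|$ is odd.

Let $X$ be a nonempty proper subset of $A\cup B$. It suffices to find such a set $Y$ with $d(X)\ge d(Y)$ and $|Y|\equiv|X|\pmod 2$. Replacing $X$ by its complement if necessary, assume that $|X\cap A|$ is odd.

If $B\subseteq X$, take $Y=A\setminus X$. Otherwise take $Y=B\setminus X$. It has the right parity, and submodularity gives
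$$d(X)\ge d(X\cap A)+d(X\cup A)-d(A)\ge d(X\cup A)=d(Y).\qquad\square$$

The Petersen graph $P$ has exactly six perfect matchings $M_1,\dots,M_6$. Each edge lies in exactly two of them, and distinct $M_i,M_j$ share exactly one edge, which we call $e_{ij}$. The index pairs of the three edges at any vertex partition $\{1,\dots,6\}$.

For nonnegative integers $z_1,\dots,z_6$ with sum $r-3$, let $P_z$ be obtained from $P$ by adding $z_i$ copies of each $M_i$. This graph is $r$-regular, and its bundle $e_{ij}$ has $z_i+z_j+1$ edges.

**Lemma 5.** Let $G$ be either some $P_z$, or a union of $r$ edge-disjoint perfect matchings on four or six vertices. If every bundle of $G$ has at most $h$ edges, then $G$ is admissible.

*Proof.* Every perfect matching has an edge leaving each odd set, and $P$ is 3-edge-connected. So $G$ is an $r$-graph.

Let $X$ be a nonempty proper set of even size. By complementing, we may assume that $|X|=2$, or that $G=P_z$ and $|X|=4$. Since $P$ has girth 5, in both cases $X$ contains two vertices that each have at most one neighbour in $X$. Hence $d(X)\ge2(r-h)\ge t$. $\square$

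Let $H$ be an admissible graph with a distinguished vertex $v$, its *root*. A *packing* of $(H,v)$ is a family of $k$ pairwise disjoint edge sets, each of which covers every vertex other than $v$ exactly once. No condition is imposed at $v$. An edge is *used* if it lies in one of these sets. For a given packing, let $f(S)$ be the number of unused edges in $S$, and let $\partial x$ be the set of edges at a vertex $x$.

Since $H-v$ has odd order, each member of a packing has at least one edge at $v$. Therefore
$$f(\partial x)=s\quad(x\ne v),\qquad f(\partial v)\le s. \tag{1}$$
If $f(\partial v)=s$, then every member of the packing is a perfect matching of $H$.

**Definition.** A *$(w,c)$-block* is a rooted admissible graph $(H,v)$ with a set $C\subseteq\partial v$ of $w$ *marked* edges such that $f(C)\le c$ for every packing. A *$[w,u]$-block* is a $(w,w-u)$-block, that is, one in which every packing uses at least $u$ marked edges.

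By shrinking the marked set, a $(w,c)$-block gives a $(w',c)$-block for $0\le w'\le w$. By enlarging it, a $[w,u]$-block gives a $[w',u]$-block for $w\le w'\le r$. We use both facts without comment.

To *insert* a block at a vertex $a$ of an admissible graph, *along* a set $S$ of $w$ edges at $a$, glue at $a$ and the root of the block, pairing $S$ with the marked edges. Any $k$ disjoint perfect matchings of the resulting graph restrict to a packing of the block. So does any packing whose root lies outside the inserted block.

**Lemma 6.** If there is a $(w,c)$-block with $cr<sw$, then $m(t,r)<k$. Equivalently, the same conclusion holds if there is a $[w,u]$-block with $ur>kw$.

*Proof.* Take $K_{r,r}$ with parts $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$. At each $a_i$ insert a copy of the block along the edges to $b_1,\dots,b_w$. The result is admissible by Lemma 4.

Any $k$ disjoint perfect matchings would leave exactly $sw$ unused edges at $b_1,\dots,b_w$. The edges at these vertices form $r$ marked sets, so at most $cr$ of them are unused. This is a contradiction. $\square$

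**Lemma 7.** If $t=r\ge6$ and $s\ge1$, there is an $(h,s-1)$-block on ten vertices.

*Proof.* Here $h=\lfloor r/2\rfloor\ge3$. Put $z_1=\lceil(h-1)/2\rceil$ and $z_2=\lfloor(h-1)/2\rfloor$. Choose $z_3,\dots,z_6\in\{0,\dots,z_2\}$ with sum $r-h-2$. This is possible because $0\le r-h-2\le h-1\le4z_2$.

Every bundle of $P_z$ has at most $h$ edges, so $P_z$ is admissible. Mark the $h$ edges of the bundle $e_{12}$, and take one of its ends as the root $v$. After permuting the indices $3,\dots,6$, the other bundles at $v$ are $e_{34}$ and $e_{56}$.

Suppose that a packing leaves at least $s$ marked edges unused. By (1), it consists of perfect matchings and uses every edge of the bundles $e_{34}$ and $e_{56}$. Let $n_i$ be the number of its members that project to $M_i$. Then
$$n_3+n_4=z_3+z_4+1,\qquad n_5+n_6=z_5+z_6+1 .$$
Thus $n_i>z_i$ for some $i\in\{3,4\}$, and $n_j>z_j$ for some $j\in\{5,6\}$. The packing then uses at least $z_i+z_j+2$ edges of the bundle $e_{ij}$, which is impossible. $\square$

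## 3. Combining three blocks

**Lemma 8.** Let $y_1,y_2,y_3\in\{0,\dots,h\}$, and suppose that $w=y_1+y_2+y_3$ satisfies $r-h\le w\le r$. If there is a $(w-y_i,c_i)$-block for each $i=1,2,3$, then there is a
$$\Bigl(w,\ \Bigl\lfloor\frac{c_1+c_2+c_3}{2}\Bigr\rfloor\Bigr)\text{-block}.$$
Equivalently, $[w-y_i,u_i]$-blocks for $i=1,2,3$ give a $[w,\lceil(u_1+u_2+u_3)/2\rceil]$-block.

*Proof.* Since $w\le r\le 3h$, there are integers $x_i\ge0$ with $x_i+y_i\le h$ and $x_1+x_2+x_3=r-w$. Define a graph $F$ on $\{v,b,o,a_1,a_2,a_3\}$ as an edge-disjoint union of $r$ perfect matchings. For each $i$ modulo 3, take

- $y_i$ copies of $\{oa_i,\ va_{i+1},\ ba_{i+2}\}$, and
- $x_i$ copies of $\{oa_i,\ vb,\ a_{i+1}a_{i+2}\}$.

Every nonempty bundle has size $x_i$, $y_i$, $x_i+y_i$ or $r-w$. These numbers are at most $h$, so $F$ is admissible by Lemma 5.

Let $C_i$ be the set of edges from $a_i$ to $\{v,b\}$. Then $|C_i|=w-y_i$. Let $C$ and $C'$ be the sets of edges joining $\{a_1,a_2,a_3\}$ to $v$ and to $b$, respectively. Let $D$ be the bundle $vb$.

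Insert the $i$th block at $a_i$ along $C_i$, for each $i$. Take $v$ as the root and mark the $w$ edges of $C$. For any packing, (1) gives
$$f(C)+f(D)\le s=f(C')+f(D).$$
Hence
$$2f(C)\le f(C)+f(C')=f(C_1)+f(C_2)+f(C_3)\le c_1+c_2+c_3 .$$
This proves the first form. The second follows because $\sum_i(w-y_i)=2w$. $\square$

**Lemma 9.** Let $1\le w\le h$, and let $x_1,x_2,x_3\in\{0,\dots,h\}$ have sum $r-w$. If there is a $(w+x_i,c_i)$-block for each $i=1,2,3$, then there is a
$$\Bigl(w,\ \Bigl\lfloor\frac{c_1+c_2+c_3-s}{2}\Bigr\rfloor\Bigr)\text{-block}.$$
Equivalently, $[w+x_i,u_i]$-blocks for $i=1,2,3$ give a $[w,\lceil(u_1+u_2+u_3-k)/2\rceil]$-block.

*Proof.* Since $x_1+x_2+x_3\le r-1\le2h$, we can write $x_3=x'+x''$ with nonnegative integers satisfying $x_1+x'\le h$ and $x_2+x''\le h$. Define $F$ on $\{v,b,b',a_1,a_2,a_3\}$ as the edge-disjoint union of the following $r$ perfect matchings.

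| Copies | Perfect matching |
|---|---|
| $w$ | $va_3,\ ba_1,\ b'a_2$ |
| $x_1$ | $vb,\ b'a_1,\ a_2a_3$ |
| $x_2$ | $vb',\ ba_2,\ a_1a_3$ |
| $x'$ | $vb,\ b'a_3,\ a_1a_2$ |
| $x''$ | $vb',\ ba_3,\ a_1a_2$ |

The bundles $vb$, $vb'$ and $a_1a_2$ have sizes $x_1+x'$, $x_2+x''$ and $x_3$. Every other pair occurs in at most one row. So $F$ is admissible by Lemma 5.

Let $C_i$ be the set of edges from $a_i$ to $\{v,b,b'\}$. Then $|C_i|=w+x_i$. Let $C$ be the bundle $va_3$. Let $C'$ be the set of edges between $\{b,b'\}$ and $\{a_1,a_2,a_3\}$, and let $D$ be the set of edges between $v$ and $\{b,b'\}$.

Insert the $i$th block at $a_i$ along $C_i$, for each $i$. Take $v$ as the root and mark $C$. The vertices $b,b'$ are nonadjacent, so for any packing (1) gives
$$f(C)+f(D)\le s,\qquad f(C')+f(D)=2s.$$
Hence
$$2f(C)+s\le f(C)+f(C')=f(C_1)+f(C_2)+f(C_3)\le c_1+c_2+c_3 .$$
This proves the first form. The second follows because $\sum_i(w+x_i)=2w+r$. $\square$

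## 4. Thomassen's problem

In this section $t=r$, so $h=\lfloor r/2\rfloor$.

**Proof of Theorem 1.** Take $k=r-2$, so $s=2$. Lemma 7 gives an $(h,1)$-block, and hence also a $(2,1)$-block.

Apply Lemma 8 with $(y_1,y_2,y_3)=(1,1,h-1)$. The required marked sets have sizes $h,h,2$, and $c_1=c_2=c_3=1$. We obtain an $(h+1,1)$-block. Since $r<2(h+1)$, Lemma 6 gives an admissible graph without $r-2$ disjoint perfect matchings.

The new block has $3\cdot9+2=29$ vertices besides its root. So the final graph has $29r+r=30r$ vertices. $\square$

**Proof of Theorem 2.** Take $k=r-3$, so $s=3$. The hypothesis on $r$ gives $h\ge4$ and $3h\ge r+4$. Lemma 7 gives an $(h,2)$-block.

*Starting step.* Since $r-2\le3(h-2)$, there are $x_1,x_2,x_3\in\{0,\dots,h-2\}$ with sum $r-2$. Lemma 9, with $w=2$ and $c_1=c_2=c_3=2$, gives a $(2,1)$-block. Now apply Lemma 8 with $(y_1,y_2,y_3)=(1,1,h-1)$ to two $(h,2)$-blocks and this $(2,1)$-block. It gives an $(h+1,2)$-block.

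*Doubling step.* Suppose that there is an $(h+j,2)$-block, where $j\ge1$ and $3(h+j)\le2r$. We construct an $(h+2j,2)$-block.

From $r\le2h+1$ we get $3j\le h+2$. Since $h\ge4$, this gives $2j\le h$. Therefore $j\le h-1\le3h-r$, that is, $r-2j\le3(h-j)$.

Choose $x_1,x_2,x_3\in\{0,\dots,h-j\}$ with sum $r-2j$. Since $2j+x_i\le h+j$, Lemma 9 applies with $w=2j$ and $c_1=c_2=c_3=2$. It gives a $(2j,1)$-block.

Next apply Lemma 8 with $(y_1,y_2,y_3)=(j,j,h)$. This is allowed because $r-h\le h+2j\le r$. Its inputs are two $(h+j,2)$-blocks and the $(2j,1)$-block, and its output is an $(h+2j,2)$-block.

*Conclusion.* Start from $j=1$ and double while $3(h+j)\le 2r$. We reach a $(w,2)$-block with $2r<3w$. Lemma 6 gives $m(r)<r-3$. $\square$

## 5. The conjecture of Ma, Mattiolo, Steffen and Wolf

In this section $l\ge3$, $r\ge3l-3$ and $t=2l$. Thus $h=r-l$.

A *$w$-limiter* is an admissible graph $H$ with a bundle $D$ of $r-w$ edges and the following property: in every family of pairwise disjoint perfect matchings of $H$, at most $l-1$ members avoid $D$.

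For $l\le w\le r-l$, let $Q_w$ be the 4-cycle whose bundles have sizes $w,\ r-w,\ w,\ r-w$ in cyclic order. It is admissible by Lemma 5.

### Guarding a bundle

The following operation is a variant of the splicing in [4]. Let $l\le w\le r-l$. Let $G$ be an admissible graph with a bundle $E$ of $w$ edges between vertices $p$ and $q$. Let $(H,D)$ be a $w$-limiter, and let $v$ be an end of $D$. To *guard* $E$:

1. Delete $E$, and add a new vertex $b$ and a copy of $H-v$.
2. Join $p$ to $b$ by $w$ parallel edges.
3. Reattach the edges of $D$ from $v$ to $b$, and the other $w$ edges at $v$ from $v$ to $q$.

The result is admissible by two applications of Lemma 4. Indeed, write $Q_w$ as the cycle $x\,p'\,b\,y$, with $w$ edges in each of the bundles $p'b$ and $yx$. Glue $G$ and $Q_w$ at $p$ and $x$, pairing $E$ with $xy$, and rename $p'$ as $p$. Then glue with $H$ at $y$ and $v$, pairing $yb$ with $D$.

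Let $N$ be an edge set of the new graph that covers $b$, $q$ and all vertices of $H-v$ exactly once. The graph $H-v$ has odd order, and its only outside neighbours are $b$ and $q$. So exactly one edge of $N$ leaves $H-v$, and $N$ induces a perfect matching of $H$. There are two cases.

- If this matching meets $D$, then $N$ contains none of the new edges at $p$ or $q$.
- If it avoids $D$, then $N$ contains one edge from $H-v$ to $q$ and one edge $pb$. We then say that $N$ *crosses the guard*. At $p$ and $q$ this has the same effect as using an edge of $E$.

By the definition of a limiter, among any pairwise disjoint sets $N$ of this kind, at most $l-1$ cross the guard.

**Lemma 10.** There is a $w$-limiter for every $w$ with $l\le w\le r-2l+3$.

*Proof.* We use induction on $w$. Note that $r-2l+3\le r-l$. Put
$$z=(l-2,\ \ r-w-l+1,\ \ w-2,\ \ 0,\ 0,\ 0).$$
The entries sum to $r-3$, and $z_1,z_2,z_3\ge l-2$. Every pair of indices omits one of $1,2,3$. So every bundle of $P_z$ has at most $1+(r-3)-(l-2)=h$ edges, and $P_z$ is admissible. Let $D$ be the bundle $e_{12}$, which has $r-w$ edges.

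The bundles $e_{34},e_{35},e_{36}$ have no common ends, and each has $w-1$ edges. If $w=l$, leave them unchanged. If $w>l$, guard each of them with a $(w-1)$-limiter. Call the resulting admissible graph $H$.

Every perfect matching of $H$ projects to a perfect matching of $P$, where crossing a guard counts as using the corresponding edge. Given pairwise disjoint perfect matchings of $H$, let $n_i$ be the number that project to $M_i$. In both cases,
$$n_3+n_j\le l-1\qquad(j=4,5,6).$$
The bundles $e_{45},e_{46},e_{56}$ are single edges, so at most one of $n_4,n_5,n_6$ is nonzero. Hence the number of matchings that avoid $D$ is $n_3+n_4+n_5+n_6\le l-1$. $\square$

**Lemma 11.** There is a $[2l-3,\ k-l+1]$-block.

*Proof.* Let $w=r-2l+3$. Write $Q_w$ as the cycle $v\,x\,p\,q$, with $w$ edges in the bundle $pq$. Guard this bundle with a $w$-limiter. Take $v$ as the root and mark the $2l-3$ edges between $v$ and $q$.

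At most $l-1$ members of a packing cross the guard. Every other member must cover $q$ by a marked edge. $\square$

**Proof of Theorem 3(a).** Take $k=m(2l,r)$; if this is zero there is nothing to prove. Lemmas 6 and 11 force $(k-l+1)r\le k(2l-3)$. This rearranges to $k(r-2l+3)\le(l-1)r$. $\square$

**Lemma 12.** Let $(w_1,\alpha)$ be either $(2l-3,\ l-1)$ or $(2l-4,\ l-2)$, and put $w_i=w_1+(i-1)\alpha$. If there is a $[w_1,1]$-block, then there is a $[w_i,i]$-block for every $i\ge1$ with $w_i<r$.

*Proof.* Since $w_1\le2\alpha\le r$, there is a $[2\alpha,1]$-block. Suppose that there is a $[w_i,i]$-block and that $w_{i+1}<r$. We apply Lemma 8 with
$$(y_1,y_2,y_3)=(\alpha,\ \alpha,\ w_{i+1}-2\alpha).$$
Its hypotheses hold:

- We have $\alpha\le l-1\le h$.
- We have $y_3=w_i-\alpha\ge0$. Also $y_3\le r-l=h$, because $w_{i+1}\le r-1$ and $2\alpha\ge l-1$.
- We have $r>w_{i+1}\ge3l-6\ge l=r-h$.

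The required marked sets have sizes $w_i,w_i,2\alpha$, and we may take $(u_1,u_2,u_3)=(i,i,1)$. Lemma 8 gives a $[w_{i+1},i+1]$-block. $\square$

**Proof of Theorem 3(b).** We have $r\ge l^2-l+1\ge3l-3$. Take $k=l$.

Lemma 11 gives a $[2l-3,1]$-block. Lemma 12, with $\alpha=l-1$ and $i=l-1$, gives an $[l^2-l-1,\ l-1]$-block. Hence there is an $[r-2,\ l-1]$-block.

Apply Lemma 9 with
$$w=2l-4,\qquad (x_1,x_2,x_3)=(1,\ 1,\ r-2l+2).$$
These four numbers lie between $1$ and $h$, and $x_1+x_2+x_3=r-w$. The required marked sets have sizes $2l-3,\ 2l-3,\ r-2$, and we may take $(u_1,u_2,u_3)=(1,1,l-1)$. Since $u_1+u_2+u_3-k=1$, we obtain a $[2l-4,1]$-block.

Now Lemma 12, with $\alpha=l-2$ and $i=l$, gives an $[l^2-l-2,\ l]$-block. Since $lr>l(l^2-l-2)$, Lemma 6 gives $m(2l,r)<l$. $\square$

## 6. Simple examples and remaining cases

Let $G$ be an admissible graph without $k$ disjoint perfect matchings. Following Meredith [6], glue a copy of $K_{r,r}$ at every vertex of $G$. The result is admissible by Lemma 4. It is simple, because each new vertex is incident with at most one edge of $G$.

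Each vertex of $G$ has become a copy of $K_{r,r-1}$ whose outgoing edges all start in the larger part. Every perfect matching therefore uses exactly one of these outgoing edges. So $k$ disjoint perfect matchings of the new graph would give $k$ disjoint perfect matchings of $G$. Repeating the operation yields infinitely many simple graphs witnessing each bound in Theorems 1–3.

The following cases are not settled here.

- Thomassen's question remains open for $r=5$. A negative answer would require a 5-edge-connected 5-regular graph that is not 5-edge-colourable, and the existence of such a graph is itself posed as an open problem in [3].
- For $r\in\{6,7,9\}$ we prove only $m(r)\le r-3$.
- The conjecture of [4] remains open for $2l\le r\le l(l-1)$. For $l=3$ this leaves the single case $r=6$.
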